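\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill \mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\OO}{{\bf O}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cL}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Quasicrystals in the Swift-Hohenberg equation:\\ a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

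\begin{abstract}
Melbourne, Rademacher, Rink and Zelik proved that the Swift-Hohenberg equation in dimension $d\le9$ has quasicrystal solutions with any prescribed holohedry that exist for all positive time and have $\ell^2$ norm of order $\sqrt\lambda$. We give a short, self-contained proof of their theorem. The hierarchy of weighted Sobolev estimates behind the original argument is replaced by a single energy inequality and a pointwise inequality coming from convexity. The proof applies without change for all $d\le11$.
\end{abstract}

\tableofcontents

\section{Introduction}

Quasicrystalline order was discovered in metallic alloys~\cite{SBGC} and later seen in fluids, for instance in Faraday waves~\cite{EF}. A basic model for such patterns is the Swift-Hohenberg equation~\cite{SH}
\begin{equation}\label{eq:SH}
\partial_tu=Lu-u^3,\qquad L=-(\Delta+1)^2+\lambda,\qquad x\in\R^d.
\end{equation}
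The search for steady quasipatterns of~\eqref{eq:SH} leads to small divisors~\cite{IR}. Melbourne, Rademacher, Rink and Zelik observed that time-dependent quasicrystals are free of this difficulty. We refer to their papers~\cite{I,II} as Part~I and Part~II, and we adopt their setting.

Given a finite group $H\subset\OO(d)$ and a unit vector $k_0\in\R^d$, write $\cL^*_H$ for the additive group generated by the orbit $Hk_0$. One calls $H$ a \emph{holohedry} if it contains every orthogonal map preserving $\cL^*_H$; all that we use of this is $-I\in H$. The space $\ell^1(\cL^*_H)$ consists of the functions
\begin{equation}\label{eq:sum}
u(x)=\sum_{k\in\cL^*_H}a_ke^{ik\cdot x}
\end{equation}
whose amplitudes are real, absolutely summable, and satisfy $a_{\gamma k}=a_k$ for $\gamma\in H$. Put $\|u\|_{\ell^2}^2=\sum|a_k|^2$ and $\Lambda_{u,\eps}=\{k:|a_k|>\eps\}$. A function~\eqref{eq:sum} is a \emph{quasicrystal} if it has the first two of the following properties.
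\begin{itemize}
\item[(i)] The amplitudes are real and absolutely summable.
\item[(ii)] For some $\eps>0$, the set $\Lambda_{u,\eps}$ generates a group that is not uniformly discrete.
\item[(iii)] Given $M,r>0$, one can choose $\eps>0$ so that every point of $\cL^*_H\cap B(0,M)$ lies within distance $r$ of $\Lambda_{u,\eps}$.
\end{itemize}
(In Parts~I and~II, condition~(i) also asks for a relatively dense group of frequencies. For $\cL^*_H$ this says that $Hk_0$ spans $\R^d$, a convention about the setting that plays no role in the proofs.)

The main theorem of Part~II, \cite[Theorem~4.10]{II}, provides for $d\le9$ and each $\lambda>0$ a global solution in $\ell^1(\cL^*_H)$ with $\ell^2$ norm comparable to $\sqrt\lambda$. This solution is a quasicrystal when $\cL^*_H$ is not uniformly discrete, stays away from the constants when $\lambda\le1$, and satisfies~(iii) outside a countable set of times. We prove all of this, for $d\le11$, in Theorem~\ref{thm:main}.

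The difficulty is to rule out blow-up, since~\eqref{eq:SH} has no maximum principle. Part~II does so through successive weighted estimates in $L^2$, $H^1$ and $H^2$ and for $\partial_tu$, followed by smoothing in uniformly local spaces, elliptic estimates in $H^3$ and $H^4$, and a further bootstrap for $d=8,9$. The result is then transferred from bounded to almost-periodic functions and from there to $\ell^1$, and analyticity is taken from~\cite{Takac}.

We keep only the weighted $L^2$ inequality, applied to $u$ and $\partial_tu$. The higher estimates are replaced by the pointwise inequality
\begin{equation}\label{eq:key}
-\Delta Q\le|\Delta^2u+u^3|,\qquad Q=\big(1+\tfrac12u^4+(\Delta u)^2\big)^{1/2}.
\end{equation}
This is of second order, so it can be inverted with a positive kernel. It bounds $u^2$ locally in $L^3$, and Duhamel's formula then becomes a linear inequality for $\|u\|_\infty$. In addition, we work from the outset in one Banach algebra contained in $\ell^1$, where a single contraction gives local existence and analyticity in time.

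Several ingredients are borrowed. Hull functions of Sobolev class, the weighted estimates for $u$ and $\partial_tu$, the Lyapunov functional, and the idea of obtaining~(iii) from perturbed initial data and analyticity all come from Parts~I and~II. Subharmonic combinations of $u$ and $\Delta u$ are a classical tool for fourth-order elliptic equations, see Dunninger~\cite{Dun} and Goyal and Schaefer~\cite{GS}, and taking the square root in~\eqref{eq:key} is in the spirit of Kato's inequality~\cite{Kato}. Our contribution is to use such an inequality for the evolution problem.

Section~\ref{sec:hull} introduces the function space. Global existence is proved in Section~\ref{sec:global}, and the quasicrystals are constructed in Section~\ref{sec:qc}. Three routine linear estimates are verified in Appendix~\ref{app}.

\section{Quasiperiodic functions and their hulls}\label{sec:hull}

Choose a $\Z$-basis $k_1,\dots,k_p$ of $\cL^*_H$, and write $k(m)=\sum_jm_jk_j$ for $m\in\Z^p$. For an integer $s>p/2$, let $X^s$ be the space of sums~\eqref{eq:sum}, with complex amplitudes and no symmetry imposed, for which
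\[
\|u\|_s^2=\sum_{m\in\Z^p}(1+|m|^2)^s|a_{k(m)}|^2<\infty.
\]
By Cauchy-Schwarz, $\|u\|_\infty\le\sum|a_k|\le C\|u\|_s$. Since $|k(m)|\le C|m|$, each derivative in $x$ costs at most one unit of $s$.

The norm $\|u\|_s$ is the $H^s(\T^p)$ norm of the \emph{hull function} $U(\phi)=\sum_m a_{k(m)}e^{im\cdot\phi}$. We have $u(x)=U(k_1\cdot x,\dots,k_p\cdot x)$, and these points are dense in $\T^p$ by Kronecker's theorem, so $\|u\|_\infty=\|U\|_\infty$. With normalised measure on $\T^p$, Parseval's identity gives $\|u\|_{\ell^2}=\|U\|_{L^2}\le\|u\|_\infty$. The standard product estimate in Sobolev spaces~\cite[Chapter~13, Proposition~3.7]{Taylor}, applied to hull functions, reads
\[
\|uv\|_s\le C\big(\|u\|_\infty\|v\|_s+\|u\|_s\|v\|_\infty\big).
\]
Thus $X^s$ is a Banach algebra, and
\begin{equation}\label{eq:tame}
\|u^3\|_s\le C\|u\|_\infty^2\|u\|_s.
\end{equation}

\section{The Swift-Hohenberg equation; global existence}\label{sec:global}

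From now on, we fix $\lambda>0$ and an integer $s>p/2+8$. In Subsection~\ref{sec:local}, global existence in $X^s$ is reduced to a bound on $\|u\|_\infty$ over finite time intervals. That bound is obtained in Subsection~\ref{sec:bound}.

\subsection{Local existence and analyticity in $X^s$}\label{sec:local}

The operator $L$ multiplies $a_k$ by the real number $\lambda-(1-|k|^2)^2\le\lambda$. Hence $e^{zL}$ acts on $X^s$ with norm at most $e^{\lambda|z|}$ for $\Re z\ge0$. It is strongly continuous in this half-plane and holomorphic in its interior.

\begin{prop}\label{prop:local}
For each $u_0\in X^s$, the equation
\begin{equation}\label{eq:duh}
u(t)=e^{tL}u_0-\int_0^te^{(t-\tau)L}u(\tau)^3\,d\tau
\end{equation}
has a unique maximal solution $u\in C([0,T);X^s)$. Moreover:
\begin{itemize}
\item[(a)] The map $u:(0,T)\to X^s$ is real analytic.
\item[(b)] If $Y\subset X^s$ is a closed real subalgebra with $e^{tL}Y\subset Y$ for $t\ge0$, and $u(t_0)\in Y$, then $u(t)\in Y$ for all $t\in[t_0,T)$.
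\item[(c)] If $T<\infty$, then $\sup_{t<T}\|u(t)\|_\infty=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\|u_0\|_s\le R$. Consider the continuous maps from $\{|z|\le r,\ \Re z\ge0\}$ to $X^s$ that are holomorphic in the interior and bounded by $2R$, with the uniform metric. Since $X^s$ is a Banach algebra,
\[
u\mapsto e^{zL}u_0-z\int_0^1e^{(1-\theta)zL}u(\theta z)^3\,d\theta
\]
is a contraction of this set for small $r=r(R)>0$. The fixed point solves~\eqref{eq:duh} on $[0,r]$, and uniqueness follows from Gronwall's inequality. Restarting at later times gives the maximal solution and~(a). It also gives~(b), because the Picard iterates of $0$ take values in $Y$ for real $z$ whenever the initial value is in $Y$.

If $T<\infty$ and $\|u(t)\|_\infty$ is bounded, then~\eqref{eq:tame}, \eqref{eq:duh} and Gronwall's inequality bound $\|u(t)\|_s$. The solution then extends beyond $T$, which proves~(c).
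\end{proof}

By~(b), real-valued data give real-valued solutions. As $L:X^s\to X^{s-4}$ is bounded, $u$ satisfies~\eqref{eq:SH} and belongs to $C^1([0,T);X^{s-4})\cap C^2([0,T);X^{s-8})$. So $u$ and $\partial_tu$ are continuous in time with values in $C^4_b(\R^d)$, and $\partial_t^2u$ is continuous with values in $C_b(\R^d)$. This justifies all the computations below.

\subsection{The bound in $L^\infty(\R^d)$}\label{sec:bound}

Let $\rho(x)=(1+|x|^2)^{-d}$ and $\|w\|_\rho=\|\rho w\|_{L^2(\R^d)}$. Denote by $K_t$ and $G$ the convolution kernels of $e^{tL}$ and $(1-\Delta)^{-1}$ on $\R^d$; recall that $G\ge0$. We need three linear estimates, which follow from integration by parts and scaling (Appendix~\ref{app}):
\begin{align}
&\int\rho^2w\,Lw\le-\tfrac12\|\Delta w\|_\rho^2+C\|w\|_\rho^2 &&\text{for real $w\in C_b^4(\R^d)$},\label{eq:garding}\\
&\|K_t\|_{L^1}\le C_T,\quad\|K_t/\rho\|_{L^{3/2}}\le C_T\,t^{-d/12} &&\text{for $0<t\le T<\infty$},\label{eq:K}\\
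&\|G/\rho\|_{L^{6/5}}<\infty &&\text{for $d\le11$}.\label{eq:G}
\end{align}

\begin{thm}\label{thm:global}
Let $1\le d\le11$. For every real-valued $u_0\in X^s$, the solution in Proposition~\ref{prop:local} exists for all $t\ge0$.
\end{thm}

\begin{proof}
Suppose that $T<\infty$. All estimates are for $0\le t<T$, with constants $C$ depending only on $d$, $\lambda$, $T$ and $\|u_0\|_{C^4_b}$.

\vspace{1ex}
{\it Step 1. The energy inequality.}
Both $w=u$ and $w=\partial_tu$ solve an equation $\partial_tw=Lw-Vw$ with $V\ge0$, namely $V=u^2$ and $V=3u^2$. By~\eqref{eq:garding},
\[
\int\rho^2w\,\partial_tw+\tfrac12\|\Delta w\|_\rho^2+\int\rho^2Vw^2\le C\|w\|_\rho^2.
\]
The first term is $\frac12\frac d{dt}\|w\|_\rho^2$, so Gronwall's inequality bounds $\|u\|_\rho$ and $\|\partial_tu\|_\rho$. Now read the same inequality again with $w=u$. Its first term is at most $\|u\|_\rho\|\partial_tu\|_\rho$ in absolute value, so the other two are bounded as well. Altogether,
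\begin{equation}\label{eq:energy}
\|u\|_\rho+\|\partial_tu\|_\rho+\|\Delta u\|_\rho+\|u^2\|_\rho\le C.
\end{equation}

{\it Step 2. Convexity.}
The smooth function $\Psi(a,b)=(1+\frac12a^4+b^2)^{1/2}$ is convex, being the Euclidean length of the vector $(1,a^2/\sqrt2,|b|)$, whose entries are convex and nonnegative. Set $Q=\Psi(u,\Delta u)$. Dropping the nonnegative Hessian terms in the chain rule, we get
\[
\Delta Q\ge\Psi_a\,\Delta u+\Psi_b\,\Delta^2u=\frac{\Delta u}{Q}\,(u^3+\Delta^2u)\ge-|u^3+\Delta^2u|,
\]
which is~\eqref{eq:key}. Substituting equation~\eqref{eq:SH} gives
\[
(1-\Delta)Q\le g,\qquad g=Q+|\partial_tu+2\Delta u+(1-\lambda)u|,
\]
and $\|g\|_\rho\le C$ by~\eqref{eq:energy}. Since $Q\in C_b^2(\R^d)$ and $G\ge0$, we have $Q=G*(1-\Delta)Q\le G*g$. Also $\rho(x)\le2^d\rho(y)/\rho(x-y)$, so $\rho Q\le2^d(G/\rho)*(\rho g)$. As $u^2\le\sqrt2\,Q$, Young's inequality and~\eqref{eq:G} yield
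\begin{equation}\label{eq:L3}
\|\rho u^2\|_{L^3}\le C\|G/\rho\|_{L^{6/5}}\|\rho g\|_{L^2}\le C.
\end{equation}

{\it Step 3. Duhamel's formula.}
On $X^s$ the operator $e^{tL}$ is convolution with $K_t$, since this holds for each $e^{ik\cdot x}$. Evaluate~\eqref{eq:duh} at $x=0$ and use H\"older's inequality, \eqref{eq:K} and~\eqref{eq:L3}:
\begin{align*}
|u(t,0)|&\le C+\int_0^t\|K_{t-\tau}/\rho\|_{L^{3/2}}\,\|\rho u(\tau)^2\|_{L^3}\,\|u(\tau)\|_\infty\,d\tau\\
&\le C+C\int_0^t(t-\tau)^{-d/12}\|u(\tau)\|_\infty\,d\tau.
\end{align*}
Translating $u_0$ does not change the constants, so the left-hand side may be replaced by $\|u(t)\|_\infty$. Because $d<12$, we can choose $\beta>0$ with $C\int_0^\infty\tau^{-d/12}e^{-\beta\tau}\,d\tau\le\frac12$. Then $M(t)=\max_{0\le\tau\le t}e^{-\beta\tau}\|u(\tau)\|_\infty$ satisfies $M(t)\le C+\frac12M(t)$. Hence $\|u(t)\|_\infty\le2Ce^{\beta T}$, contradicting Proposition~\ref{prop:local}(c).
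\end{proof}

\begin{rmk}
The bound just obtained depends on $T$, which is all that Theorem~\ref{thm:main} requires. We do not recover the time-uniform dissipative estimate of \cite[Theorem~A.1]{II}, which is used there to study attractors, and we make no claim for $d\ge12$.
\end{rmk}

\section{The Swift-Hohenberg equation; quasicrystals}\label{sec:qc}

Let $1\le d\le11$ and $Y_H=X^s\cap\ell^1(\cL^*_H)$. This is a closed real subalgebra of $X^s$, and it is preserved by $e^{tL}$ because the symbol of $L$ is real and depends only on $|k|$. By Proposition~\ref{prop:local}(b) and Theorem~\ref{thm:global}, solutions starting in $Y_H$ remain there for all $t\ge0$. It remains to choose the initial data, for which we follow Parts~I and~II.

\subsection{The Lyapunov functional}

For $u\in Y_H$, define
\begin{equation}\label{eq:P}
P(u)=\tfrac12\sum_k\big((1-|k|^2)^2-\lambda\big)a_k^2+\tfrac14\|u^2\|_{\ell^2}^2.
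\end{equation}

\begin{prop}\label{prop:P}
Along solutions in $Y_H$, the function $P(u(t))$ is nonincreasing. If $\|u_0\|_{\ell^2}^2\le\lambda$, then $\|u(t)\|_{\ell^2}^2\le\lambda$ for all $t\ge0$.
\end{prop}

\begin{proof}
The operator $L$ is symmetric for the $\ell^2$ inner product $\langle u,v\rangle=\int_{\T^p}UV$, and $P(u)=-\frac12\langle Lu,u\rangle+\frac14\int_{\T^p}U^4$. Therefore
\[
\tfrac d{dt}P(u)=-\langle Lu-u^3,\partial_tu\rangle=-\|\partial_tu\|_{\ell^2}^2\le0.
\]
For $N=\|u\|_{\ell^2}^2$, Cauchy-Schwarz gives
\[
\tfrac12\tfrac d{dt}N=\langle Lu,u\rangle-\int_{\T^p}U^4\le\lambda N-N^2\le\lambda(\lambda-N).
\]
So $e^{2\lambda t}(N-\lambda)$ is nonincreasing.
\end{proof}

\subsection{Construction of the solutions}

\begin{thm}\label{thm:main}
Let $1\le d\le11$, let $H\subset\OO(d)$ be a holohedry, and set $C_H=\frac12|H|^{-1/2}$. For every $\lambda>0$, equation~\eqref{eq:SH} has a spatially quasiperiodic solution $u_\lambda(t)\in\ell^1(\cL^*_H)$, $t\ge0$, with the following properties.
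\begin{itemize}
\item[(a)] $C_H\sqrt\lambda\le\|u_\lambda(t)\|_{\ell^2}\le\sqrt\lambda$ for all $t\ge0$.
\item[(b)] If $\lambda\le1$, then $\|u_\lambda(t)-c\|_\infty\ge C_H\sqrt\lambda$ for all $t\ge0$ and $c\in\R$.
\item[(c)] Condition~(iii) holds for all $t\ge0$ outside an at most countable set.
\item[(d)] If $\cL^*_H$ is not uniformly discrete, then $u_\lambda(t)$ is a quasicrystal for every $t\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $n=|Hk_0|$, so that $2\le n\le|H|$, and put $f(x)=\frac1n\sum_{k\in Hk_0}e^{ik\cdot x}\in Y_H$. Then $\|f\|_\infty=1$ and $\|f^2\|_{\ell^2}^2\le\|f\|_{\ell^2}^2=1/n$. All frequencies of $f$ have length one, so
\[
\|\sqrt\lambda f\|_{\ell^2}^2\le\frac\lambda2,\qquad P(\sqrt\lambda f)\le-\frac{\lambda^2}{2n}+\frac{\lambda^2}{4n}=-\frac{\lambda^2}{4n}.
\]
Every element of $\cL^*_H$ is a sum of elements of $Hk_0=-Hk_0$. Hence all amplitudes of $e^f=\sum_jf^j/j!\in Y_H$ are strictly positive. Take
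\[
u_\lambda(0)=\sqrt\lambda\,f+\delta e^f,
\]
with $\delta=\delta(\lambda)>0$ so small that $\|u_\lambda(0)\|_{\ell^2}^2\le\lambda$ and $P(u_\lambda(0))\le-\lambda^2/(8n)$. By Proposition~\ref{prop:P}, both inequalities persist for all $t\ge0$. Write $a_k(t)$ for the amplitudes of $u_\lambda(t)$.

\vspace{1ex}\noindent(a)
The upper bound has just been shown. By~\eqref{eq:P},
\begin{equation}\label{eq:lower}
\frac\lambda2\sum_ka_k(t)^2\ge-P(u_\lambda(t))\ge\frac{\lambda^2}{8n}\ge\frac\lambda2\,C_H^2\lambda,
\end{equation}
which is the lower bound.

\vspace{1ex}\noindent(b)
For $\lambda\le1$, the term $k=0$ in~\eqref{eq:P} is nonnegative, so~\eqref{eq:lower} remains true with the sum restricted to $k\ne0$. Thus
\[
\|u_\lambda(t)-c\|_\infty^2\ge\|u_\lambda(t)-c\|_{\ell^2}^2\ge\sum_{k\ne0}a_k(t)^2\ge C_H^2\lambda.
\]

\noindent(c)
Each $a_k$ is positive for small $t$ and is analytic on $(0,\infty)$ by Proposition~\ref{prop:local}(a), so it has at most countably many zeros. Hence, outside a countable set of times, no amplitude vanishes. At such a time, choose a finite $r$-dense subset of the bounded set $\cL^*_H\cap B(0,M)$. It lies in $\Lambda_{u_\lambda(t),\eps}$ for small $\eps$, giving~(iii).

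\vspace{1ex}\noindent(d)
Fix $t_0\ge0$ and let $\Gamma$ be the group generated by $\{k:a_k(t_0)\ne0\}$. The functions in $X^s$ with all frequencies in $\Gamma$ form a closed subalgebra preserved by $e^{tL}$. By Proposition~\ref{prop:local}(b), $a_k(t)=0$ for all $k\notin\Gamma$ and $t\ge t_0$. But we have seen that there are times $t\ge t_0$ at which no amplitude vanishes, so $\Gamma=\cL^*_H$. This group is finitely generated, so it is already generated by $\Lambda_{u_\lambda(t_0),\eps}$ for small $\eps$. This proves~(ii), and~(i) holds because $u_\lambda(t_0)\in\ell^1(\cL^*_H)$.
\end{proof}

\appendix

\section{Linear estimates with a weight}\label{app}

\begin{pfof}{\eqref{eq:garding}.}
The first and second derivatives of $\rho^2$ are bounded by $C\rho^2$. Hence $(\Delta+1)(\rho^2w)=\rho^2(\Delta w+E)$ with $|E|\le C(|w|+|\nabla w|)$. Integrating by parts,
\[
\int\rho^2w\,(\Delta+1)^2w=\int\rho^2(\Delta w+E)(\Delta w+w)\ge\tfrac34\|\Delta w\|_\rho^2-C\|\nabla w\|_\rho^2-C\|w\|_\rho^2.
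\]
Moreover, for every $\eta>0$,
\[
\|\nabla w\|_\rho^2=-\int\rho^2w\,\Delta w+\tfrac12\int w^2\Delta(\rho^2)\le\eta\|\Delta w\|_\rho^2+C_\eta\|w\|_\rho^2.
\]
Taking $\eta$ small gives the claim.
\end{pfof}

\begin{pfof}{\eqref{eq:K} and~\eqref{eq:G}.}
For a Schwartz function $\Phi$ and $r>0$, set $\Phi_r(x)=r^{-d}\Phi(x/r)$. Since $1/\rho(ry)\le(1+r^2)^d/\rho(y)$, a change of variables gives
\begin{equation}\label{eq:scale}
\|\Phi_r/\rho\|_{L^q}\le r^{-d(1-1/q)}(1+r^2)^d\,\|\Phi/\rho\|_{L^q}.
\end{equation}
We have $K_t=\Phi_r$ with $r=t^{1/4}$ and $\widehat\Phi(\xi)=\exp\{\lambda t-(\sqrt t-|\xi|^2)^2\}$. For $0<t\le T$, these functions $\Phi$ form a bounded subset of the Schwartz space. So~\eqref{eq:K} follows from~\eqref{eq:scale} with $q=1$ and $q=3/2$.

Next, $G=\int_0^\infty e^{-t}\Phi_{\sqrt t}\,dt$, where now $\Phi(x)=(4\pi)^{-d/2}e^{-|x|^2/4}$. By~\eqref{eq:scale} with $q=6/5$,
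\[
\|G/\rho\|_{L^{6/5}}\le C\int_0^\infty e^{-t}\,t^{-d/12}(1+t)^d\,dt,
\]
which is finite for $d\le11$.
\end{pfof}

\end{document}
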